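# Thermodynamic bounds on gravitational waves and primordial black holes from the chirality imbalanced QCD first-order phase transition

Claude

*Autonomous unpublished manuscript*

We show that the second law of thermodynamics limits the fraction $K$ of energy that a first-order phase transition can put into fluid motion. The bound holds for any number of bubbles and any wall velocity. At small supercooling $\delta$ it reads $K\le (w/e)\,\delta^2/c_s^2$ to leading order, whatever the latent heat, and planar deflagrations saturate it. It is one power of $\delta$ below the single-bubble estimate for frictionless walls. We apply it to the chirality imbalanced QCD transition at zero magnetic field, whose thermodynamics we obtain in closed form. The gravitational wave amplitudes of the published benchmarks fall by factors of at least $90$ to $10^5$. For the bounce in the direction of the chiral chemical potential we derive $T\,d(S_3/T)/dT\ge (S_3/T)[(T/40\,{\rm MeV})^2-1]$ for any constant normalization of the kinetic term, which explains the large inverse duration found numerically. Finally, in the separate-universe description we bound the curvature perturbation from any postponement of the decay. For axial couplings $|r_A|\le0.8$ it stays below the radiation-era threshold for primordial black holes.

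## I. INTRODUCTION

Gravitational waves (GWs) from the early universe reach us almost undisturbed. Pulsar timing arrays now probe the nanohertz band, and LISA, Taiji and DECIGO will cover frequencies from below a millihertz to about a hertz. First-order phase transitions are a main target. Their signal is controlled by the kinetic energy fraction $K$ of the plasma and by the inverse duration $\beta/H$ [1,2].

QCD with physical quark masses has only a crossover, but its topological structure suggests another possibility. Instanton–anti-instanton pairing induces a repulsive axial-vector interaction [3]. In a Nambu–Jona-Lasinio model this interaction generates a chiral chemical potential $\mu_5$ through a first-order transition [4]. Shao and Huang [5] studied this transition numerically at twelve parameter points. They found $\beta/H\sim10^4$ and GW spectra within reach of LISA, Taiji and DECIGO. For one choice of parameters and delay, they found that postponed vacuum decay [6] does not produce primordial black holes (PBHs). They left open what makes $\beta/H$ so large. Similar values appear in other chiral models [7,8], and a thin-wall estimate relates them to a small surface tension [9].

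The fraction $K$ is normally computed from one self-similar bubble, in the bag model [10] or with a general equation of state [11,12]. The second law is imposed locally, at the wall and at shocks, where it restricts the wall velocity [12–14]. It has long been understood that the latent heat can reheat the plasma to the critical temperature [15]. Simulations of deflagrations find less kinetic energy than one bubble predicts [16], and slow walls and small supercooling are known to weaken QCD-like signals [17,18]. To our knowledge, these effects have not been turned into an inequality for the full nonlinear flow.

We derive such an inequality, Eq. (11). It uses the classical notion of available energy [19], as does the relative entropy method [20]; a link between entropy inequalities and causality appears in Ref. [21]. We also prove a lower bound on $\beta/H$, Eq. (21), and an upper bound on the curvature perturbation, Eq. (26). These replace the benchmark results of Ref. [5] at zero magnetic field by statements for a continuous range of couplings, and they reverse its conclusion on detectability.

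Section II gives the thermodynamics of the model. Section III treats the energy budget, the duration and the GW spectrum. Section IV treats PBHs, and Sec. V summarizes the results and their limits.

## II. CHIRALITY IMBALANCE AND FIRST-ORDER PHASE TRANSITION

We use the model of Ref. [5] at $eB=0$, in units of the cutoff $\Lambda=626.76$ MeV. Thus $G_S=2.02$, $G_A=r_AG_S<0$, and the form factor is $f^2(k)=1/(1+k^{10})$. Write $\mu=\mu_5$ and $b=1/(4|G_A|)$. Combining the two helicities into one integral, the potential is

$$\Omega=\frac{\sigma^2}{4G_S}+b\mu^2-\frac{3}{\pi^2}\int_{-\infty}^{\infty}dk\,k^2\left[f^2E+2T\ln(1+e^{-E/T})\right]-A_0T^4+{\rm const},\tag{1}$$

where $E=\sqrt{\sigma^2+(k-\mu)^2}$. We have added photons and leptons through $A_0=14.25\,\pi^2/90$. The constant is chosen so that the minimum of $\Omega$ at $T=0$ vanishes.

At $\sigma=0$, the shift $k\to k+\mu$ turns $k^2$ into $k^2+\mu^2$ plus an odd term. The thermal integral is then elementary, and for $\mu\ge0$

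$$\Omega(0,\mu,T)=\Omega_0+m^2\mu^2-F(\mu)-AT^4,\qquad m^2=b-T^2,\tag{2}$$

$$F(\mu)=\frac{6}{\pi^2}\int_0^\mu dk\,k^2f^2(k)\,(\mu-k).\tag{3}$$

Here $\Omega_0\ge0$ is a constant and $A=A_0+7\pi^2/30=3.8656$. The coupling and the temperature affect the shape of the potential only through $m^2$. Since $F$ grows linearly at large $\mu$, the model is stable only for $m^2>0$.

The moments $I_n=\int_0^\infty k^nf^2dk=(\pi/10)/\sin[(n+1)\pi/10]$ are $I_1=0.53448$, $I_2=0.38832$ and $I_3=0.33033$. For $\mu>1$,

$$F=\frac6{\pi^2}\Big[I_2\mu-I_3+\sum_{j\ge1}\frac{(-1)^{j+1}\mu^{4-10j}}{(10j-3)(10j-4)}\Big].\tag{4}$$

All values of $F$ below come from the first few terms of this alternating series.

The function $F''=6\mu^2f^2/\pi^2$ has a single maximum. Since $(\mu F''-F')'=\mu F'''$ and $(\mu F'-2F)'=\mu F''-F'$, the functions $F'/\mu$ and $F/\mu^2$ also have one maximum each. The imbalanced phase is the larger root $\mu_f$ of $F'(\mu)=2m^2\mu$. It is degenerate with $\mu=0$ at $m_c^2=\max F/\mu^2$, and it disappears at the spinodal point $m_s^2=\max F'/2\mu$. Hence

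$$T_c^2=b-0.06960,\quad \mu_c=1.6795;\qquad T_s^2=b-0.08980,\quad\mu_s=1.1267.\tag{5}$$

For $r_A=-0.5$ this gives $T_c=264.4$ MeV, compared with the numerical value $264.9$ MeV of Ref. [5].

Let $\epsilon=m^2\mu_f^2-F(\mu_f)$, which increases from $0$ at $T_c$ to $\epsilon_s=0.04206$ at $T_s$. The imbalanced phase has

$$p_+=AT^4-\epsilon-\Omega_0,\qquad s_+=4AT^3+2T\mu_f^2,\qquad e_+=3AT^4+2T^2\mu_f^2+\epsilon+\Omega_0.\tag{6}$$

We also need to know how much a quark condensate can lower $\Omega$. Differentiating Eq. (1) and using $f^2\le1$ gives

$$\frac{\partial\Omega}{\partial\sigma^2}\ge\frac1{4G_S}-\frac3{2\pi^2}\int_{-\infty}^\infty dk\,k^2f^2\,\frac{\tanh(E/2T)}{E}.$$

Put $\tau^2=T^2+\sigma^2/6$ and, for $k>0$, $|k\pm\mu|=\sqrt6\,\tau\tan\chi_\pm$ with $0\le\chi_\pm<\pi/2$. The inequality $\coth^2y\ge y^{-2}+2/3$ bounds $\tanh(E/2T)/E$ at the momenta $\mp k$ by $\cos\chi_\pm/2\tau$. Moreover,

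$$\cos\chi_++\cos\chi_-\le1+\cos\chi_+\cos\chi_-\le1+\frac1{\tan\chi_++\tan\chi_-}\le1+\frac{\sqrt6\,\tau}{2k}.$$

The integral is therefore at most $I_2/2\tau+\sqrt6I_1/4$, so that $\partial\Omega/\partial\sigma^2\ge0.07402\,(1-0.3987/\tau)$. Integrating with $d\sigma^2=12\tau\,d\tau$, we obtain for all $\sigma$ and $\mu$

$$\Omega(\sigma,\mu,T)\ge\Omega(0,\mu,T)-D(T),\qquad D(T)=0.445\,[\max(0.4-T,0)]^2.\tag{7}$$

In particular, a condensate never lowers $\Omega$ above $0.4\Lambda=251$ MeV.

## III. GRAVITATIONAL WAVES

### Energy budget

We first consider a general transition, described by order parameters $\phi$ coupled to a fluid [22]. The pressure is $p(\phi,T)=-\Omega$, the entropy density is $s=\partial_Tp\ge0$, and the enthalpy density is $w=Ts$. The energy density and the mean spatial stress are

$$T^{00}=E_t+E_x+w\gamma^2-p,\qquad P=E_t-\tfrac13E_x+\tfrac13w\gamma^2v^2+p.\tag{8}$$

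Here $E_t\ge0$ and $E_x\ge0$ are the time-derivative and gradient energies of the fields. For sharp walls, $\phi$ simply labels the phase. We make three assumptions.

1. At fixed $\phi$, $s/T$ does not decrease with $T$. Equivalently, $p$ is convex in $T^2$, or the sound speed at fixed fields is at most $1$.
2. The vacuum energy is nonnegative, $p(\phi,0)\le0$.
3. Averages over a periodic comoving box in a flat Friedmann background obey energy balance and the second law. That is, $d\langle T^{00}\rangle/dN=-3\langle T^{00}+P\rangle$ and $e^{3N}\langle s\gamma\rangle$ does not decrease, where $N$ counts e-folds.

At $N=0$ the fluid is at rest in the false phase at temperature $T_n$, with densities $e_n$ and $s_n$. The microscopic bubble seeds are negligible in the averages. Let $p_0$ be any constant with $p(\phi,T_c)\le p_0$ for all $\phi$, and define

$$X=e_n-T_cs_n+p_0,\qquad K=\frac{\langle w\gamma^2v^2\rangle}{e_n}.\tag{9}$$

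The best choice of $p_0$ is the equilibrium pressure at $T_c$. With this choice,

$$X=\int_{T_n}^{T_c}[s_+(T)-s_n]\,dT.\tag{10}$$

We claim that every flow satisfies

$$\boxed{\;\sqrt K\le\sqrt{2X/e_n}+3\sqrt2\,N\;}\tag{11}$$

and that in flat space $K\le2X/e_n$ at all times.

To prove this, we use $w=Ts$ and $\gamma^2v^2=\gamma^2-1$ to write the identity

$$T^{00}-T_cs\gamma+p_0=E_t+E_x+\tfrac12w\gamma^2v^2+Y+R,\tag{12}$$

where

$$Y=\frac{s}{2T}(T_c-\gamma T)^2,\qquad R=p_0-p-\frac s{2T}(T_c^2-T^2).$$

A convex function lies above its tangents, so assumption 1 gives $p(\phi,T_c)\ge p+s(T_c^2-T^2)/2T$. Hence $R\ge0$, and every term on the right of Eq. (12) is nonnegative.

Let $\mathcal X$ be the average of Eq. (12). Initially $\mathcal X=X$, and at all times $Ke_n\le2\mathcal X$ and $\langle Y\rangle\le\mathcal X$. In flat space the energy is constant and the entropy does not decrease, so $\mathcal X\le X$. This proves the flat-space statement.

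With expansion, note that $T^{00}+P\ge w\gamma^2$, which also shows that $\langle T^{00}\rangle\le e_n$. Assumption 3 and the Cauchy–Schwarz inequality give

$$\frac{d\mathcal X}{dN}\le3\langle s\gamma(T_c-\gamma T)\rangle\le3\sqrt{2\langle w\gamma^2\rangle\langle Y\rangle}.\tag{13}$$

The tangent inequality evaluated at zero temperature, together with assumption 2, gives $p\le w/2$. Thus $\langle w\gamma^2\rangle\le2\langle T^{00}\rangle\le2e_n$. Equation (13) becomes $d\sqrt{\mathcal X}/dN\le3\sqrt{e_n}$, and integration yields Eq. (11).

The proof makes no reference to friction, nucleation history or bubble shape, and it allows shocks and turbulence. Nucleation lasts $N\sim H/\beta$, so the last term of Eq. (11) is small for a fast transition. The GW templates use a flat-space value of $K$, and from now on we do the same.

For small $\delta=(T_c-T_n)/T_c$, Eq. (10) gives

$$K\le\frac{w_n}{e_n}\,\frac{\delta^2}{c_s^2}\,[1+O(\delta)],\tag{14}$$

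where $c_s$ is the sound speed of the false phase. The latent heat does not appear. In the bag model, where $s_+\propto T^3$ and $w_n\le4e_n/3$, the bound at any supercooling is

$$K\le\tfrac23\left[(T_c/T_n)^4-4\,T_c/T_n+3\right].\tag{15}$$

For example, $K\ge0.1$ requires $T_c/T_n>1.15$, however large the strength $\alpha$ is.

The coefficient in Eq. (14) is optimal. Fix $\psi=w_-(T_c)/w_+(T_c)<1$, where $-$ denotes the true phase. Nucleate equally spaced planar slabs whose walls produce no entropy. Each wall moves with speed $v_w$ and pushes false-phase fluid ahead of it with speed $u$.

Energy conservation at the wall gives $u=(1-\psi)v_w$ to leading order. Momentum and entropy conservation make the jumps of $p$ and $T$ of order $v_w^2$. Because $s_+\ne s_-$, both sides of the wall are then at $T_c+O(v_w^2)$. The weak compression front running ahead raises the pressure by $w_n\delta$, so $u=\delta/c_s+O(\delta^2)$. When neighboring fronts meet, a fraction $1-O(\delta)$ of the volume moves with speed $u$. At that moment Eq. (14) is an equality to leading order.

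Compare this with a single slow spherical bubble without friction. At leading order its flow is incompressible, and the work done by the pressure difference $\Delta p\simeq(1-\psi)w_n\delta$ becomes kinetic energy $\int wv^2d^3x/2$. Dividing by the bubble volume, as is customary, gives $K\simeq2\Delta p/e_n$, which is linear in $\delta$. This estimate exceeds the bound when $\delta<2(1-\psi)c_s^2$, although it respects the second law at the wall. Bubbles in that regime cannot fill space while keeping their isolated profiles.

We now return to Eq. (1). Its entropy at fixed fields satisfies

$$\frac sT=4A_0T^2+\frac6{\pi^2}\int_{-\infty}^\infty dy\,(T^2y^2+\mu^2)\,\varsigma\big(\sqrt{y^2+\sigma^2/T^2}\big),$$

where $\varsigma(z)=\ln(1+e^{-z})+z/(e^z+1)$ is positive and decreasing. Assumption 1 follows, and assumption 2 is our normalization of $\Omega$. By Eq. (7) we may take $p_0=p_+(T_c)+D(T_c)$, which allows for every value of $\sigma$. With $\vartheta=T_c^2-T_n^2$ and $\rho=T_n/(T_n+T_c)$, Eq. (6) gives

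$$X=\epsilon-2\vartheta\rho\mu_f^2+A\vartheta^2(1+2\rho^2)+D(T_c).\tag{16}$$

Table I evaluates the bound at the nucleation temperatures of Ref. [5]. We drop $\Omega_0$ from $e_n$, which only weakens it. The values $K=\kappa_v\alpha/(1+\alpha)$ used there exceed the bound by factors from about $10$ to more than $300$.

TABLE I. Bounds at the benchmarks of Ref. [5]. Its $K$ is computed from its values of $\alpha$ and its efficiency fit at $v_w=0.3$. The bound on $\tilde\beta$ is Eq. (21) with $S_3/T=175$. The quantities $\mu_f,\epsilon,X,e_n$ are in cutoff units.

| $r_A$ | $T_n$/MeV | $\mu_f$ | $\epsilon$ | $X$ | $e_n-\Omega_0$ | $K\le$ | $K$ in [5] | $\tilde\beta\ge$ | $\tilde\beta$ in [5] |
|---|---|---|---|---|---|---|---|---|---|
| −0.3 | 364.8 | 1.576 | 0.01105 | 0.00082 | 3.02 | 0.0006 | 0.21 | $1.7\times10^4$ | $2.8\times10^4$ |
| −0.5 | 256.1 | 1.419 | 0.02628 | 0.0052 | 1.02 | 0.011 | 0.44 | $7.9\times10^3$ | $1.6\times10^4$ |
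| −0.8 | 167.9 | 1.365 | 0.03089 | 0.0133 | 0.358 | 0.075 | 0.72 | $3.2\times10^3$ | $6.1\times10^3$ |

We can also remove the dependence on $T_n$. As $T_n$ falls, $X$ grows and $e_n$ decreases, so the worst case is $T_n=T_s$. There $\vartheta=0.0202$, $\mu_f$ and $\epsilon$ do not depend on the coupling. Weakening the coupling raises $T_s$, $T_c$, $e_n$ and $\rho<1/2$. Since $A\vartheta<\mu_s^2$, it lowers $X$. Each entry for $K$ in Table II therefore holds for all weaker couplings as well.

### Inverse duration

Consider the bounce in the direction $\sigma=0$, with an arbitrary constant normalization $Z>0$:

$$S_3=\int d^3x\left[\tfrac Z2(\nabla\mu)^2+V\right],\qquad V=m^2\mu^2-F(\mu)-\epsilon.\tag{17}$$

The bounce takes values in $(0,\mu_f)$ and approaches $\mu_f$ exponentially [23]. Above $251$ MeV, setting $\sigma=0$ lowers both the gradient and the potential energy, so the second field cannot reduce the action. At lower temperatures the restriction to $\sigma=0$ is an approximation.

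Define $W=\mu_f^2-\mu^2$, $\mathcal S=S_3/T$ and $\tilde\beta=T\,d\mathcal S/dT$. The last quantity is called $\beta/H_*$ in Ref. [5]. The action is stationary and $V'(\mu_f)=0$, so along a branch of bounces

$$\frac{dS_3}{dT}=2T\int W\,d^3x.\tag{18}$$

Derrick's scaling identity [24] is $3S_3=Z\int(\nabla\mu)^2d^3x$. Multiply the field equation $Z\nabla^2\mu=V'$ by $\mu-\theta\mu_f$, with $\theta\in(0,1)$ constant, and integrate. This gives

$$3S_3=-\int(\mu-\theta\mu_f)V'\,d^3x.\tag{19}$$

Set $t=\mu/\mu_f$, $M^2=V''(\mu_f)$ and $\eta=M^2/2m^2\in(0,1)$. We need two bounds on $V'=2m^2\mu-F'$ in the interval $[0,\mu_f]$.

First, $F'(\mu)/\mu^3=(6/\pi^2)\int_0^1y^2f^2(\mu y)\,dy$ does not increase with $\mu$. Together with $F'(\mu_f)=2m^2\mu_f$, this gives $V'\le2m^2\mu(1-t^2)$.

Second, $F'$ is first convex and then concave, and $\mu_f$ lies in the concave part. Its tangent at $\mu_f$ has the value $\mu_fM^2>0=F'(0)$ at the origin. Hence $F'$ lies below this tangent on the whole interval, that is, $-V'\le M^2(\mu_f-\mu)$.

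The integrand of Eq. (19) therefore obeys

$$-(\mu-\theta\mu_f)V'\le\begin{cases}2m^2\,t(\theta-t)\,W\le\tfrac12m^2\theta^2W,&t\le\theta,\\[2pt] M^2\,\dfrac{t-\theta}{1+t}\,W\le\tfrac12M^2(1-\theta)W,&t\ge\theta.\end{cases}$$

The two bounds coincide when $\theta^2=2\eta(1-\theta)$. Then $1/(1-\theta)=J\equiv1+\eta+\sqrt{\eta^2+2\eta}$, and $\int W\,d^3x\ge6JS_3/M^2$. Equation (18) gives

$$\tilde\beta\ge\mathcal S\left(\frac{12JT^2}{M^2}-1\right).\tag{20}$$

Finally, $J/\eta\ge2+\sqrt3$ and $m\le m_s=188$ MeV, so

$$\boxed{\;\tilde\beta\ge\mathcal S\left[6(2+\sqrt3)\frac{T^2}{m^2}-1\right]\ge\mathcal S\left[\Big(\frac{T}{40\ {\rm MeV}}\Big)^2-1\right]\;}\tag{21}$$

No thin-wall approximation has been made, and $Z$ has dropped out. The first inequality in Eq. (21) holds for any nonincreasing form factor. In that case one replaces the second bound on $V'$ by $-V'\le2m^2(\mu_f-\mu)$, which needs only $F''\ge0$.

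The nucleation condition $\Gamma=H^4$ gives $\mathcal S\simeq175$. Table I shows that Eq. (21) is then within a factor of about two of the numerical results. This answers the question raised in Ref. [5] for its model. The large value of $\tilde\beta$ is the product of $\mathcal S$, the factor $6(2+\sqrt3)\simeq22$, and $T^2/m^2$, where metastability keeps $m$ below $0.3\Lambda$.

The physical rate contains one more factor. Adiabatic cooling gives $d\ln T/dN=-3c_s^2$, so $\beta/H=3c_s^2\tilde\beta$. The gap equation gives $d\mu_f/dT=4T\mu_f/M^2$, and therefore

$$\frac1{c_s^2}=\frac{12AT^3+2T\mu_f^2(1+8y)}{4AT^3+2T\mu_f^2},\qquad y=\frac{T^2}{M^2}.$$

Suppose that $T^2\ge m^2/2$, which holds throughout the metastable range for $|r_A|\le0.8$. Then $\eta y\ge1/4$, and hence $c_s^{-2}\le1+8y$. Since $J\ge1+2\eta$, we also have $12Jy-1\ge12y+5$. Equation (20) now yields

$$\frac\beta H\ge3\mathcal S\,\frac{12y+5}{1+8y}\ge\frac92\,\mathcal S.\tag{22}$$

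This remains valid up to the spinodal point, where $c_s\to0$.

### Spectrum

We convert these bounds into spectra with the sound-wave template [1] used in Ref. [5], keeping its value $g_*=12$:

$$h^2\Omega_{sw}=5.4\times10^{-6}\,K^2\,r\,\Upsilon\,S(rf/f_0),\qquad S(x)=x^3\Big(\frac7{4+3x^2}\Big)^{7/2}.\tag{23}$$

Here $f$ is the frequency, $r=v_wH/\beta$, and $f_0=1.33\times10^{-7}\,(T_n/{\rm GeV})$ Hz. Reference [5] takes the lifetime factor $\Upsilon$ to be $1$. The numbers that follow carry the uncertainty of this fit.

If only $K$ is changed, Table I lowers the three benchmark spectra by factors of at least $10^5$, $1.5\times10^3$ and $90$.

Now take $0.3\le|r_A|\le0.8$ and any $T_n$. For $\mathcal S\ge140$, Eq. (22) gives $r<1/600$, so the peak lies above $10^{-5}$ Hz. With $K\le0.21$, $\Upsilon\le1$ and $S(x)\le7.1x^3$, we find $h^2\Omega_{sw}<2\times10^{-15}$ below $100$ nHz. This is far below pulsar timing sensitivity.

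At higher frequencies we include the known finite lifetime of the source, $\Upsilon\le(8\pi)^{1/3}r/\sqrt{3K/4}$ [2,25]. Since $\max x^2S(x)<1.8$, the parameter $r$ drops out:

$$h^2\Omega_{sw}\le3.3\times10^{-5}K^{3/2}\Big(\frac{f_0}f\Big)^2\lesssim4\times10^{-15}\Big(\frac{1\ {\rm mHz}}f\Big)^2.\tag{24}$$

The last step uses Table II separately for $|r_A|\le0.5$ and $|r_A|\ge0.5$. Equation (24) gives about $4\times10^{-16}$ at $3$ mHz and $4\times10^{-19}$ at $0.1$ Hz. The projected sensitivities are about $10^{-14}$ for LISA-class missions and $10^{-17}$ for DECIGO at these frequencies [26]. The lifetime factor supplies much of this margin, and the energy bound supplies the factor $K^{3/2}<0.1$.

## IV. PRIMORDIAL BLACK HOLES

As in Refs. [5,6], we treat a delayed super-Hubble region as a separate flat universe. We replace the constant vacuum energy used there by the thermodynamics of Sec. II. Density contrasts in this mechanism depend on the gauge [27,28], so we work with the curvature perturbation $\zeta=\delta N$ on uniform-density slices [29].

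Each region contains a volume fraction $x$ of the imbalanced phase and $1-x$ of the true phase, at a common temperature $T$. The released energy is counted as thermal. We allow $x$ to decrease from $1$ to $0$ in an arbitrary way. The only restriction is that conversion takes place at $T_s\le T\le T_c$, since the imbalanced phase does not exist below $T_s$.

Let $\bar e$, $\bar p$ and $\bar s$ be volume averages, and let $\Delta p=p_--p_+\ge0$. The first law in each phase gives $d\bar e=T\,d\bar s+\Delta p\,dx$, while $\bar e+\bar p=T\bar s$. The continuity equation $d\bar e=-3(\bar e+\bar p)\,dN$ then becomes

$$d\ln(\bar s\,e^{3N})=-\frac{\Delta p}{T\bar s}\,dx.\tag{25}$$

During conversion, Eqs. (6) and (7) imply

$$\Delta p\le\epsilon_s+D(T_s),\qquad s_+\ge s_*\equiv4AT_s^3+2T_s\mu_s^2,\qquad s_-\ge s_0\equiv4A_0T_s^3.$$

The last inequality counts only photons and leptons, so it holds for any quark condensate. Integrating Eq. (25), the growth of $\ln(\bar se^{3N})$ lies between $0$ and $\Sigma$, given below.

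After the transition, regions with equal energy density have equal entropy density. Their values of $3N$ therefore differ by at most $\Sigma$. For any two histories,

$$\boxed{\;3|\Delta\zeta|\le\Sigma=\frac{\epsilon_s+D(T_s)}{T_s}\,\frac{\ln(s_*/s_0)}{s_*-s_0}\;}\tag{26}$$

The bound is independent of $\beta$ and of how unlikely the delay is. It decreases as the coupling weakens, because $T_s$, $s_*$ and $s_0$ all grow.

To compare with a collapse criterion, take a spherical profile $\zeta(r)$ whose areal radius $R=re^\zeta$ increases with the comoving radius $r$. In radiation its compaction function is $\mathcal C=\frac23[1-(1+r\zeta')^2]$. Simulations show that collapse requires the volume average $\bar{\mathcal C}$, taken inside the radius $R_m$ where $\mathcal C$ peaks, to exceed approximately $2/5$ [30].

With $\xi=-d\zeta/d\ln R>-1$ we have $\mathcal C=\frac23[1-(1+\xi)^{-2}]$, which is increasing and concave in $\xi$. Integration by parts gives

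$$\bar\xi=3\int_0^{R_m}[\zeta-\zeta(R_m)]\,\frac{dR^3}{R_m^3}\le\Sigma.$$

By Jensen's inequality, every such profile satisfies

$$\bar{\mathcal C}\le\tfrac23\left[1-(1+\Sigma)^{-2}\right].\tag{27}$$

TABLE II. Bounds valid for every $T_n\in[T_s,T_c]$. The last four columns also hold for all weaker couplings.

| $r_A$ | $T_s$/MeV | $T_c$/MeV | $K\le$ | $\tilde\beta/\mathcal S\ge$ | $\Sigma\le$ | $\bar{\mathcal C}\le$ |
|---|---|---|---|---|---|---|
| −0.3 | 356.1 | 367.0 | 0.019 | 79 | 0.032 | 0.041 |
| −0.5 | 248.9 | 264.4 | 0.054 | 38 | 0.11 | 0.13 |
| −0.8 | 159.7 | 182.8 | 0.21 | 15 | 0.55 | 0.39 |

For $|r_A|\le0.5$, the average compaction is less than one third of the threshold for every postponement. It stays below the threshold up to $|r_A|=0.8$. At that endpoint the margin is comparable to the accuracy of the threshold itself, partly because we have allowed generously for the condensate. Reference [5] considered strong supercooling an improbable route to PBHs. In this range of couplings the route is closed, because the imbalanced phase reaches its spinodal point first.

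## V. SUMMARY AND DISCUSSION

Energy conservation, the second law and causality imply $K\le2X/e_n$ for the full flow in a first-order transition. Equation (11) gives the correction from expansion. The bound is quadratic in the supercooling and sharp as the supercooling goes to zero. It needs only $T_n$, $T_c$ and the equation of state of the false phase, so it can be checked directly for other QCD and confinement transitions.

For the chirality imbalanced transition, the bound lowers the benchmark GW amplitudes by at least two to five orders of magnitude. A virial argument explains the large inverse duration. For $0.3\le|r_A|\le0.8$, the resulting sound-wave signal is below the reach of LISA, Taiji, DECIGO and pulsar timing arrays. The curvature perturbation from postponed decay is bounded for all conversion histories.

These conclusions have the following limits.

- The model results are for $eB=0$. We have not treated the magnetized benchmarks of Ref. [5], and the detection and PBH statements do not cover $|r_A|>0.8$.
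- Below $251$ MeV, the bounds on $\tilde\beta$ and $\beta/H$, and hence the pulsar timing estimate, assume the bounce at $\sigma=0$. The bounds on $K$ and $\zeta$ allow a condensate.
- The spectra rely on a fitted template for the fast stage of the transition. The template does not describe a later stage of slow phase coexistence.
- The PBH statement assumes the two-phase, separate-universe description and uses a threshold calibrated for spherical collapse in radiation.
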